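\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Symmetries of a Superposition Law\\ and the Global Lie Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the global superposition theorem stated by
Bl\'azquez-Sanz and Morales-Ruiz: the differential equations with a
superposition law are the Lie-Vessiot systems of pretransitive actions.
We use the symmetry group of the law, which is a Lie group because one of its
orbits is an analytic set. The original statement does not fix the class of
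open sets involved. We show that it is false if they are all Zariski open, and
false again if they are arbitrary. We prove the implication that survives in
each case, and the whole equivalence for an intermediate class.
\end{abstract}

\section{Introduction and Main Results}

A superposition law is a formula,
$$x(t)=\varphi\big(x^{(1)}(t),\ldots,x^{(r)}(t);\lambda\big),$$
that produces all the solutions of a differential equation from $r$ of them
and a constant $\lambda$. Linear systems and Riccati equations are the
classical examples. Lie and Scheffers \cite{LS} related the existence of such a
formula to the finite dimension of a Lie algebra of vector fields, and Vessiot
\cite{V} looked for a group of transformations in the formula itself. The
criterion of Lie and Scheffers is local. Its modern form is due to Cari\~nena,
Grabowski and Marmo \cite{CGM}; see \cite{CL} for a survey.

The global question was taken up by Bl\'azquez-Sanz and Morales-Ruiz \cite{BM}.
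Their main theorem says that an equation has a superposition law if and only if
it is a Lie-Vessiot system for a \emph{pretransitive} action, that is, an
action which is free and has a quotient manifold on an open part of some
cartesian power. The result is used in \cite{BM2}, and we know of no later
proof. (Our comments on \cite{BM} refer to its arXiv version.) The hard part is
the construction of the group. In \cite{BM} it goes through a maximal extension
of the law, the argument of the local theorem, and a manifold structure on a
quotient of the domain of the law.

One point of the statement has to be settled first. In \cite{BM} both the law
and the quotient live on an \emph{analytic open subset} of a cartesian power.
The term is not defined, and it is used in two senses: the complement of an
analytic set, and the preimage of the domain of a section of a principal
bundle. It turns out that the equivalence is false for Zariski open sets, and
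also for arbitrary open sets. We therefore work with \emph{admissible} open
sets (Definition \ref{Dadm}), a class that allows both constructions of
\cite{BM}. Nothing else in the statement is changed.

\medskip

{\bf Theorem \ref{T1} (Global Lie).}
\emph{A non-autonomous complex analytic vector field has a superposition law on
an admissible open set if and only if it is a Lie-Vessiot system for an action
that is pretransitive on an admissible open set.}

\medskip

The same proof gives each implication of \cite{BM} that is true under one of
the two literal readings. The other implications have counterexamples.

\medskip

{\bf Theorem \ref{T2}.}
\emph{For Zariski open sets, an equation with a superposition law is a
pretransitive Lie-Vessiot system, and the converse fails. For arbitrary open
sets, a pretransitive Lie-Vessiot system has a superposition law, and the
converse fails.}

\medskip

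Our construction of the group is the following. Let $G$ consist of the
automorphisms of the phase space that commute with the law and respect its
domain. The law recovers an element of $G$ from its value at one $r$-tuple, so
$G$ is in bijection with an orbit. This orbit is given by analytic equations
and is homogeneous, so it is a manifold. The flow of the equation lies in $G$
by uniqueness of solutions. We need neither the local theorem, nor Frobenius'
theorem, nor any theorem on the integration of Lie algebras.

The idea of reading the group in the law is Vessiot's. Our group is an analytic
counterpart of the binding group of Zilber and Hrushovski in model theory, see
\cite{Ka}. Identifying a group of symmetries with a closed orbit is also the
method of Kobayashi's theorem on parallelisms \cite[Ch.~I, Theorem 3.2]{Ko}. We
use no result from these theories. For the easy implication, from the group to
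the law, we keep the argument of \cite{BM}.

\section{Non-autonomous Vector Fields and Invariant Sets}

{\bf Notation.} Manifolds and Lie groups are complex, Hausdorff, second
countable and of pure dimension. The phase space $M$ is a manifold of dimension
$n$, and $\Aut(M)$ is its group of biholomorphisms. Transformations of $M$ act
on $M^r$ component by component. We write $x,y$ for points of $M$ and $a,u,v,w$
for points of $M^r$. A \emph{Zariski open} set is the complement of a closed
analytic set.

\medskip

Time runs over a Riemann surface $S$ with a holomorphic vector field $\partial$
without zeros. A \emph{non-autonomous vector field} in $M$ is a holomorphic
vector field $\vec X=\partial+\vec X_t$ in $S\times M$, where each $\vec X_t$
is a vector field in $M$. A \emph{solution} is a holomorphic curve, defined in
a connected open subset of $S$, with $\partial x(t)=\vec X_t(x(t))$. The
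solutions of the lifted field $\vec X^r$ in $M^r$ are the $r$-tuples of
solutions of $\vec X$.

A subset of $M^r$ is \emph{invariant} for $\vec X$ if it contains every
solution of $\vec X^r$ that meets it. It is \emph{invariant} for a group acting
on $M$ if it is a union of orbits. The next definition applies to both notions.

\begin{definition}\label{Dadm}
A non-empty set $U\subset M^r$ is an admissible open set if there are open sets
$$M^r=U_0\supset U_1\supset\dots\supset U_k=U$$
such that each $U_i\setminus U_{i+1}$ is the union of a family $\mathcal A_i$
of invariant closed analytic subsets of $U_i$.
\end{definition}

\begin{remark}\label{Radm}
Admissible open sets are invariant. A non-empty invariant Zariski open set is
admissible: take $k=1$ and a single analytic set. If $W$ is admissible and
$\pi\colon W\to B$ is holomorphic with invariant fibers, then a non-empty
preimage $\pi^{-1}(V)$ of an open set is admissible: remove the fibers over
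$B\setminus V$.
\end{remark}

Besides Sard's theorem and the existence and uniqueness of solutions, the proof
of Theorem \ref{T1} uses three textbook facts; see \cite{Ch} for the first two
and \cite[Ch.~III, \S1.5]{Bo} for the third.
\begin{itemize}
\item[(F1)] A holomorphic bijection between manifolds is a biholomorphism.
\item[(F2)] Any intersection of closed analytic subsets of a manifold is a
closed analytic subset. A non-empty analytic set has a regular point.
\item[(F3)] If a Lie group acts holomorphically, freely and properly on a
manifold, then the orbit space is a manifold and the projection is a
holomorphic principal bundle.
\end{itemize}

\section{Superposition Laws}

\begin{definition}
Let $U\subset M^r$ be a non-empty open set, invariant for $\vec X$. A
superposition law for $\vec X$ on $U$ is a holomorphic map
$\varphi\colon U\times P\to M$, with $P$ a manifold of dimension $n$, such that
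for every solution $u(t)$ of $\vec X^r$ in $U$ the family
$\varphi(u(t),\lambda)$ is the general solution of $\vec X$.
\end{definition}

As in \cite{LS,BM}, \emph{general solution} means that these curves are
solutions and that each local solution occurs for exactly one $\lambda$. A
solution is determined by an arbitrary initial value, so the second condition
says that all the maps $\varphi(u,\cdot)\colon P\to M$ are bijective.

By (F1), the map $(u,\lambda)\mapsto(u,\varphi(u,\lambda))$ is then a
biholomorphism. Fix a base point $a\in U$, identify $P$ with $M$ through
$\varphi(a,\cdot)$, and put $\sigma_u=\varphi(u,\cdot)\in\Aut(M)$. The
properties of the law now read:
\begin{itemize}
\item[(L1)] $\sigma_a=\mathrm{Id}$, and both $\sigma_u(x)$ and
$\sigma_u^{-1}(x)$ are holomorphic in $(u,x)\in U\times M$.
\item[(L2)] If $u(t)$ is a solution of $\vec X^r$ in $U$ and $x\in M$, then
$\sigma_{u(t)}(x)$ is a solution of $\vec X$.
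\end{itemize}

\begin{example}[Linear systems]
For a linear system in $\C^n$ take $r=n$, let $U$ be the set of invertible
matrices, and let $a$ be the identity matrix. Then $\sigma_u(x)=ux$, and the
maps $\sigma_u$ form the linear group.
\end{example}

\begin{example}[The trivial equation]
For $\dot x=0$ in $M=U=\C$, the maps $\sigma_u(x)=e^ux+u$ give a superposition
law. They do not form a group, since $\sigma_1\sigma_1$ is not one of them.
Thus the set of all the $\sigma_u$, which is the group proposed in
\cite[Section 6]{BM}, cannot be used in general. We shall keep only those
$\sigma_u$ that are symmetries of the law.
\end{example}

\section{Pretransitive Actions and Lie-Vessiot Systems}

Let a Lie group $G$ act faithfully and holomorphically on $M$. A right
invariant vector field $\vec A$ in $G$ induces the \emph{fundamental field}
$\vec A^M$, whose value at $x$ is the image of $\vec A_e$ by the differential
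of $g\mapsto gx$, and whose flow is $x\mapsto\exp(t\vec A)x$. The fundamental
fields form a Lie algebra $\mathcal R(G,M)$, and $\vec A\mapsto\vec A^M$ is
injective. The following two notions come from \cite{BM}.

\begin{definition}
$\vec X$ is a Lie-Vessiot system for the action of $G$ if all the fields
$\vec X_t$, and hence the Lie algebra that they generate, lie in
$\mathcal R(G,M)$.
\end{definition}

\begin{definition}
The action is pretransitive on a non-empty $G$-invariant open set
$W\subset M^r$ if $G$ acts freely on $W$, and $W/G$ is a manifold for which the
projection $\pi\colon W\to W/G$ is holomorphic.
\end{definition}

\begin{lemma}\label{Lframe}
If the action is pretransitive on $W$, there are a non-empty open set
$V\subset W/G$ and a holomorphic map $\gamma\colon\pi^{-1}(V)\to G$ with
$\gamma(gu)=g\gamma(u)$.
\end{lemma}

\begin{proof}
By Sard's theorem $\pi$ is a submersion at some point, so it has a holomorphic
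section $s$ over some open set $V$. The map $G\times V\to\pi^{-1}(V)$,
$(g,b)\mapsto g\,s(b)$, is bijective, hence biholomorphic by (F1). Let $\gamma$
be the first component of its inverse.
\end{proof}

\section{Global Superposition Theorem}\label{Sglobal}

\begin{theorem}\label{T1}
A non-autonomous complex analytic vector field has a superposition law on an
admissible open set if and only if it is a Lie-Vessiot system for an action
that is pretransitive on an admissible open set.
\end{theorem}

The two implications are Propositions \ref{Pif} and \ref{Ponlyif}, each of
which says a little more.

\subsubsection*{From the Group to the Superposition Law}

\begin{proposition}\label{Pif}
Let $\vec X$ be a Lie-Vessiot system for an action that is pretransitive on an
open set $W$. Then $\vec X$ has a superposition law on an open set
$U\subset W$. If $W$ is admissible for the group, then $U$ is admissible for
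$\vec X$.
\end{proposition}

\begin{proof}
Write $\vec X_t=\vec A_t^M$. The field $\vec A_t$ depends holomorphically on
$t$, because an element of the finite dimensional space $\mathcal R(G,M)$ is
determined, linearly, by its values at finitely many points. Given $t_0\in S$,
let $g(t)$ be the local solution of $\partial+\vec A_t$ in $G$ with $g(t_0)=e$.
Then $g(t)x$ is the solution of $\vec X$ with value $x$ at $t_0$. So every
solution of $\vec X^r$ satisfies $u(t)=g(t)u(t_0)$ near $t_0$. In particular it
stays in one orbit, and $G$-invariant sets are invariant for $\vec X$.

Take $U=\pi^{-1}(V)$ and $\gamma$ from Lemma \ref{Lframe}, and put
$\varphi(u,x)=\gamma(u)x$. Each $\varphi(u,\cdot)$ is bijective, and
$\varphi(u(t),x)=g(t)\gamma(u(t_0))x$ is a solution of $\vec X$. Hence
$\varphi$ is a superposition law. The last assertion follows from Remark
\ref{Radm}.
\end{proof}

\subsubsection*{From the Superposition Law to the Group}

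\begin{proposition}\label{Ponlyif}
Let $\vec X$ have a superposition law on an admissible open set $U$. Then
$\vec X$ is a Lie-Vessiot system for an action that is pretransitive on the
same set $U$, and $U$ is admissible for this action.
\end{proposition}

Take $U_i$ and $\mathcal A_i$ as in Definition \ref{Dadm}, and $a$ and
$\sigma_u$ as in (L1) and (L2). Let $G$ be the set of all $g\in\Aut(M)$ such
that
\begin{align}
gA&=A &&\text{for all } A\in\mathcal A_0\cup\dots\cup\mathcal A_{k-1},
\label{Edom}\\
\sigma_{gu}&=g\,\sigma_u &&\text{for all } u\in U. \label{Esym}
\end{align}
The first condition gives $gU=U$, so the second one makes sense. Both are
stable under products and inverses, so $G$ is a group. By \eqref{Esym},
\begin{equation}\label{Ekey}
g=\sigma_{gu}\,\sigma_u^{-1}\qquad(g\in G,\ u\in U).
\end{equation}
Hence $G$ acts freely on $U$. Moreover $g\mapsto ga$ is a bijection from $G$
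onto the orbit $Z=Ga$, with inverse $v\mapsto\sigma_v$.

\begin{lemma}\label{Lorbit}
$Z$ is a closed submanifold of $U$.
\end{lemma}

\begin{proof}
A point $v\in U$ lies in $Z$ if and only if $\sigma_v(a)=v$ and $\sigma_v$
satisfies \eqref{Edom} and \eqref{Esym}. We impose these conditions in turn.
The first one defines a closed analytic subset $Z_0$ of $U$. For $0\le i<k$ let
$$Z_{i+1}=\{v\in Z_i\mid \sigma_v(w)\in A \text{ and } \sigma_v^{-1}(w)\in A
\text{ whenever } w\in A\in\mathcal A_i\}.$$
Suppose that $Z_i$ is a closed analytic subset of $U$. For $v\in Z_i$ the map
$\sigma_v$ preserves $U_i$. So for $w\in A\in\mathcal A_i$ the maps
$v\mapsto\sigma_v^{\pm1}(w)$ are holomorphic from $Z_i$ to $U_i$, where $A$ is
closed and analytic. By (F2), $Z_{i+1}$ is a closed analytic subset of $U$.
Finally, $Z$ is defined in $Z_k$ by the equations
$$\sigma_{\sigma_v(u)}(x)=\sigma_v(\sigma_u(x))\qquad(u\in U,\ x\in M),$$
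whose two sides are holomorphic in $v\in Z_k$. So $Z$ is a closed analytic
subset of $U$. It has a regular point, and $G$ permutes its points transitively
by biholomorphisms of $U$. Therefore all its points are regular, of the same
dimension.
\end{proof}

We give $G$ the manifold structure of $Z$.

\begin{lemma}\label{Lgroup}
$G$ is a Lie group. It acts holomorphically on $M$ and properly on $U$.
\end{lemma}

\begin{proof}
Read in $Z$, the action is $(v,x)\mapsto\sigma_v(x)$ and the map
$(g,h)\mapsto g^{-1}h$ is $(v,w)\mapsto\sigma_v^{-1}(w)$. Both are holomorphic
by (L1).

Suppose that $u_j\to u$ and $g_ju_j\to u'$ in $U$, and put
$v=\sigma_{u'}\sigma_u^{-1}(a)$. By \eqref{Ekey}, $g_ja\to v$ and
$g_j^{-1}v\to a$. The second limit shows that $g_j^{-1}v\in U$ for large $j$,
so $v\in U$. Since $Z$ is closed in $U$, the first limit shows that $g_j$
converges in $G$. Thus the action on $U$ is proper.
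\end{proof}

\begin{lemma}\label{Lflow}
$\vec X$ is a Lie-Vessiot system for the action of $G$.
\end{lemma}

\begin{proof}
Let $t_0\in S$, let $a(t)$ be the solution of $\vec X^r$ with $a(t_0)=a$ in a
small disc around $t_0$, and put $g_t=\sigma_{a(t)}$. By (L2), $g_tx$ is the
solution of $\vec X$ with value $x$ at $t_0$. So $g_t$ maps each invariant set
onto itself, which gives \eqref{Edom}. For $u\in U$ and $x\in M$, the curves
$\sigma_{g_tu}(x)$ and $g_t\sigma_u(x)$ are solutions that agree at $t_0$. They
are equal, which gives \eqref{Esym}.

Hence $g_t$ is a curve in $G$ with $g_{t_0}=e$, and it is holomorphic because
$g_ta$ is. The fundamental field defined by its velocity at $t_0$ is
$x\mapsto\partial(g_tx)|_{t_0}=\vec X_{t_0}(x)$.
\end{proof}

The action of $G\subset\Aut(M)$ on $M$ is faithful. It is free and proper on
$U$, so it is pretransitive on $U$ by (F3). By \eqref{Edom}, $U$ is admissible
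for $G$. This proves Proposition \ref{Ponlyif} and Theorem \ref{T1}. \qed

\section{Zariski Open and Arbitrary Open Domains}

This section is not needed for Theorem \ref{T1}. It decides the statement of
\cite{BM} under its two literal readings.

\begin{theorem}\label{T2}
For Zariski open sets, an equation with a superposition law is a pretransitive
Lie-Vessiot system, and the converse fails. For arbitrary open sets, a
pretransitive Lie-Vessiot system has a superposition law, and the converse
fails.
\end{theorem}

\begin{proof}
The positive assertions are Proposition \ref{Ponlyif}, with Remark \ref{Radm},
and Proposition \ref{Pif}. The negative ones are Examples \ref{Equadric} and
\ref{Eelliptic}.
\end{proof}

\begin{example}[A pretransitive system with no law on a Zariski open set]
\label{Equadric}
Let $N=\{p\in\C^5\setminus\{0\}\mid p\cdot p=0\}$ and let $M=N/\C^*$ be the
quadric threefold. It is classical that $\Aut(M)$ is the connected group
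$G=SO(5,\C)$. Take a basis $\vec Y_0,\dots,\vec Y_9$ of $\mathcal R(G,M)$,
$S=\C$, and
$$\vec X=\frac{\partial}{\partial t}+\sum_{i=0}^9t^i\,\vec Y_i .$$
The fields $\vec X_t$ span $\mathcal R(G,M)$.

Let $W\subset M^5$ be the non-empty Zariski open set of the tuples
$([p_1],\dots,[p_5])$ such that the $p_i$ form a basis and $p_i\cdot p_j\neq0$
for $i\ne j$. If $g\in G$ sends a tuple of $W$ to a tuple of $W$, say
$gp_i=c_ip_i'$, then
$$c_ic_j=\frac{p_i\cdot p_j}{p'_i\cdot p'_j}\qquad(i\neq j).$$
When $p_i'=p_i$ this forces $g=\pm\mathrm{Id}$, and so $g=\mathrm{Id}$. In
general, the identity $c_i^2=(c_ic_j)(c_ic_l)/(c_jc_l)$ shows that $g$ stays
bounded when the two tuples stay in a compact subset of $W$. So the action on
$W$ is free and proper, and it is pretransitive by (F3).

Suppose that $\vec X$ has a law on a Zariski open set $U\subset M^r$. The map
$u\mapsto\sigma_u\in G$ is continuous, since an element of $G$ depends
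continuously on the image of a fixed point of $W$. By Lemma \ref{Lflow}, the
symmetry group of the law contains the flows of the $\vec Y_i$, so it is all of
$G$. Thus $U$ is $G$-invariant and $\sigma_{ga}=g$. Let
$\tilde U\subset N^r$ be the preimage of $U$, and let $\tilde a$ lie over $a$.
The composition
$$G\to\tilde U\to G,\qquad g\mapsto g\tilde a\mapsto\sigma_{ga},$$
is the identity. Hence $H_1(G,\Z)=\Z/2$ embeds in $H_1(\tilde U,\Z)$.

However, this last group has no torsion. Real and imaginary parts identify $N$
with the product of $\mathbb R_{>0}$ and the Stiefel manifold of orthonormal
$2$-frames in $\mathbb R^5$, which is $2$-connected. Put $d=\dim_{\C}N^r$ and
$\Sigma=N^r\setminus\tilde U$. The exact sequence of the pair and Alexander
duality give
$$H_1(\tilde U,\Z)\simeq H_2(N^r,\tilde U;\Z)\simeq H_c^{2d-2}(\Sigma,\Z).$$
The group on the right is free abelian, with one generator for each irreducible
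component of dimension $d-1$ of the analytic set $\Sigma$. This is a
contradiction. The obstruction is of the kind that prevents the orthogonal
groups from being special in the sense of Serre \cite{Se}.
\end{example}

\begin{example}[A law on a dense open set with no pretransitive group]
\label{Eelliptic}
Let $M$ be the quotient of $\C^*\times\C^*\times\{0<|q|<1\}$ by the free and
proper action of $\Z$ generated by $(x,y,q)\mapsto(x,qy,q)$. We write $[x,y,q]$
for its points. Take $S=\C$ and
$$\vec X=\frac{\partial}{\partial t}+x\frac{\partial}{\partial x}
+\sqrt2\,y\frac{\partial}{\partial y}.$$
The solutions are $[e^tx,e^{\sqrt2t}y,q]$. The region
$|q|<|y|\,|x|^{-\sqrt2}<1$ is preserved by the flow, and it projects
biholomorphically onto a dense open set $U\subset M$. Taking $(x,y,q)$ in this
region, we get a superposition law on $U$,
$$\varphi([x,y,q],[x',y',q'])=[xx',yy',q'].$$

Suppose that $\vec X$ is a Lie-Vessiot system for a group $G\subset\Aut(M)$
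whose action is pretransitive on some open subset of some $M^r$. Take $\gamma$
from Lemma \ref{Lframe} and a point $a$ with $\gamma(a)=e$, so that
$\gamma(ga)=g$ for all $g\in G$. For $c\in\C^*$ let $m_c[x,y,q]=[x,cy,q]$.

First, every $m_c$ is in $G$. The flow at the times $t\in2\pi i\Z$ shows this
for $c$ in a dense subgroup of the unit circle. For these $c$ we have
$m_c=\gamma(m_ca)$. Both sides, evaluated at a point of $M$, are holomorphic in
$c$ near $1$, so they agree near $1$. A neighborhood of $1$ generates $\C^*$,
and the claim follows.

Next, $m_ca$ depends only on the image of $c$ in a product of $r$ elliptic
curves $\C^*/q_i^{\Z}$. This group is compact, so $m_{2^k}a\to a$ along some
sequence of integers $k\to\infty$. Along it,
$m_{2^k}=\gamma(m_{2^k}a)\to e$ in $G$. But for $z_k=\frac12e^{i\pi/k}$ we have
$2^kz_k^k=-1$, and therefore
$$m_{2^k}[1,1,z_k]=[1,-1,z_k].$$
By continuity of the action, $[1,1,\frac12]=[1,-1,\frac12]$. This is false,
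since $-1$ is not a power of $\frac12$.
\end{example}

\end{document}
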